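\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{Event History Analysis of Dynamic Networks with Unrestricted Frailty and Feedback}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Events in a communication network cluster because past events trigger new ones, and also because some pairs of actors are more inclined to communicate. We show that the first effect can be estimated from a single network with no model for the second and no bound on the dependence between actors. Every pair has its own frailty, the baseline and covariates may depend on the whole history, and the frailties may far outnumber the $N$ observed events. An estimating equation that uses later events as controls has a finite-sample error bound of order $N^{-1/2}$ once the quadratic variation of the covariates exceeds a threshold. The threshold is sharp for small coefficients. The rate is minimax, including the price paid when frailties drift over time. We give a confidence region valid for every $N$ and, under a law of large numbers, asymptotic normality with a consistent jackknife variance estimator. All conditions are verified for a sparse network with repetition, reciprocity and triadic closure.
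\end{abstract}

\section{Introduction}

Time-stamped records of who contacts whom are commonly analysed by Cox regression for counting processes (Butts, 2008; Perry and Wolfe, 2013). The covariates of greatest interest are often endogenous: they record whether a message would repeat an earlier one, answer it, or close a triangle. Inference faces two obstacles. Actors depend on one another in ways that the analyst cannot map. Pairs of actors also differ in unrecorded ways, and these differences can imitate endogenous effects (Feller, 1943; Shalizi and Thomas, 2011; Juozaitien\.e and Wit, 2022).

Sit, Ying and Yu (2018) approach the first obstacle through the marginal rate model of Lin et al.\ (2000). They obtain asymptotic normality when each of $n$ senders depends on $o(n^{1/4})$ others. Their jackknife is supported by simulation only, and they note that consistent variance estimation needs further structure. Kreiss (2021) works with mixing conditions based on network distances. The second obstacle has been met with random effects for actors (Uzaheta et al., 2023), or with fixed effects for actors and external covariates in nearly dense networks (Chen et al., 2023). Effects for pairs have been studied for binary links observed at discrete times (Gao and Niu, 2026; Dano et al., 2026). For independent units, Wooldridge (1997) and Chamberlain (2022) remove a multiplicative effect in the presence of feedback, and Bonhomme et al.\ (2025) characterize the moment conditions that are robust to both. Kuersteiner and Prucha (2020) treat linear panels with network dependence.

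We deal with both obstacles at once. Each pair has an arbitrary frailty, and each actor may react to all the others. Our main result is an error bound that holds for every sample size and assumes no independence, mixing, stationarity or minimum number of events per pair. It involves one property of the covariates, their quadratic variation, which we call turnover. A covariate that only reveals information about a fixed frailty behaves like a bounded martingale and has bounded turnover. We prove that turnover above a constant identifies the coefficient globally and yields the parametric rate, and that below a constant no method works in general. We know of no earlier consistency result for continuous-time networks with unrestricted pair frailties and endogenous covariates. We also show that the variance problem of Sit et al.\ has no solution in the marginal model when the dependence graph is unknown, whereas in the frailty model a jackknife over events solves it.

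Parts of the construction are borrowed. Dividing an outcome by its relative risk and comparing it with later outcomes is the device of Wooldridge and Chamberlain; see also Farrington et al.\ (2009). Thinning by the inverse intensity appears in Schoenberg (2003), and future cases serve as controls in Wang et al.\ (2011). The new ingredients are weights that also remove a history-dependent baseline, and an entropy identity that telescopes under these weights. The identity gives global identification along each sample path.

Section~\ref{sec-method} describes the estimator, the main theorems and variance estimation. Section~\ref{sec-example} checks the conditions in an example, and Section~\ref{sec-disc} discusses the scope of the results. Proofs are collected in the Appendix.

\section{Methodology}\label{sec-method}

\subsection{Notation and Model}

Let $\cE$ be the set of ordered pairs $e=(i,j)$ of distinct actors in $\{1,\ldots,n\}$. For a probability vector $P$ on $\cE$ and a function $f$, write $Pf=\sum_eP(e)f(e)$, and let $\var_P(f)$ be the variance matrix of $f$ under $P$. We use $\|\cdot\|$ and $\|\cdot\|_1$ for the Euclidean and $\ell_1$ norms, $\rho_{\min}$ for the smallest eigenvalue, and $v^{\otimes2}=vv^\top$.

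The process $N_{ij}(t)$ counts messages from $i$ to $j$ on $[0,T]$, where $T\le\infty$. No two messages are simultaneous. Relative to a filtration $(\mathcal F_t)$, which contains the observed history and may contain latent variables, $N_{ij}$ has intensity
\begin{equation}\label{eq-model}
\lambda_{ij}(t)=\eta_{ij}(t)\lambda_0(t)\exp\{\beta^{o\top}Z_{ij}(t)\}.
\end{equation}
The covariates $Z_{ij}(t)\in\mathbb R^p$ are observed. The frailties $\eta_{ij}(t)\ge0$ and the baseline $\lambda_0(t)\geq 0$ are not. All three are arbitrary predictable processes. By rescaling $\lambda_0$, we take $\eta(t)$ to be a probability vector on $\cE$.

The leading case is that $\eta$ does not change with time. The frailties may then have any joint distribution, which allows sender and receiver effects, communities and latent positions. The covariates and the baseline may depend in any way on the frailties and on all past events. Frailties that do change will enter our bounds through their total variation.

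Let $T_1<T_2<\cdots$ be the event times and $e_1,e_2,\ldots$ the pairs involved. Put $Z_a(e)=Z_e(T_a)$, $\eta_a=\eta(T_a)$ and $\cG_{a-1}=\mathcal F_{T_a-}$. Then $Z_a$ and $\eta_a$ are $\cG_{a-1}$-measurable, $e_a$ is $\cG_a$-measurable, and on $\{T_a<\infty\}$
\begin{equation}\label{eq-label}
\pr(e_a=e\mid\cG_{a-1})=\frac{\eta_a(e)\exp\{\beta^{o\top}Z_a(e)\}}{\sum_f\eta_a(f)\exp\{\beta^{o\top}Z_a(f)\}}
\end{equation}
(Br\'emaud, 1981, Ch.~II). The upper bounds use nothing about the model beyond \eqref{eq-label}.

\begin{condition}\label{c1}
For known constants $K,B>0$, we have $\|Z_{ij}(t)\|\le K$, and $\beta^o$ lies in $\cB=\{\beta:\|\beta\|\le B\}$.
\end{condition}

Fix an integer $N$ and a number $r\in(0,1/2]$, both nonrandom, and let $\theta=e^{-2KB}$. We use the first $N$ events. For $\beta\in\cB$ and $a<b$, define
\[
q_a=r\exp\{-\beta^\top Z_a(e_a)-KB\}\in[\theta r,r],\qquad
w_{ab}=q_aq_b\prod_{a<k<b}(1-q_k).
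\]
If fewer than $N$ events occur in $[0,T]$, we set $q_a=0$ for the missing indices and omit them from all sums over events. The estimating function is
\begin{equation}\label{eq-U}
U(\beta)=\sum_{a<b}w_{ab}\,d_{ab},\qquad d_{ab}=Z_a(e_a)-Z_a(e_b),
\end{equation}
and $\hat\beta$ is any minimizer of $\|U(\beta)\|$ over $\cB$. Both terms of $d_{ab}$ are evaluated at the earlier time $T_a$. No frailty is estimated, and no sum over the risk set is needed.

To motivate \eqref{eq-U}, imagine keeping event $a$ with probability $q_a$. If $\beta=\beta^o$ and $\eta$ is constant, this cancels the relative risk in \eqref{eq-label}, so each kept event is a fresh draw from $\eta$. The next kept event is then a valid control for the present one. The weight $w_{ab}$ is the probability that $a$ and $b$ are consecutive kept events, so $U$ averages these comparisons over the thinning.

\subsection{Theory}

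The accuracy of $\hat\beta$ is governed by the random quantities
\[
Q=\sum_{a<b}r^2(1-r)^{b-a-1}\var_{\eta_a}(Z_b-Z_a),\qquad
D=\sum_{a\ge2}\|\eta_a-\eta_{a-1}\|_1 .
\]
We call $Q$ the \emph{turnover}. It is the average quadratic variation of the covariates along about $rN$ randomly chosen event times. We call $D$ the \emph{drift}; it vanishes for constant frailties. Let
\[
\Delta=\theta^4\rho_{\min}(Q)-K^2 .
\]

\begin{theorem}\label{thm1}
Under Condition~\ref{c1} the following hold, with $C$ depending only on $p$, $K$ and $B$.

(a) For $\epsilon\in(0,1)$, with probability at least $1-\epsilon$, every $\beta\in\cB$ satisfies
\begin{equation}\label{eq-main}
\Delta\,\|\beta-\beta^o\|\le2\|U(\beta)\|+C\bigl[r\{N\log(2/\epsilon)\}^{1/2}+D\bigr],
\end{equation}
and moreover
\[
\Delta\,\|\hat\beta-\beta^o\|\le C\bigl[r\{N\log(2/\epsilon)\}^{1/2}+D\bigr].
\]

(b) If $D\le\bar D$ almost surely for a constant $\bar D$, then for $\alpha\in(0,1)$ the region
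\[
\bigl\{\beta\in\cB:\ \|U(\beta)\|\le4Kr\{2N\log(4/\alpha)\}^{1/2}+K\bar D\bigr\}
\]
contains $\beta^o$ with probability at least $1-\alpha$.
\end{theorem}

Nothing in Theorem~\ref{thm1} depends on $n$. Take constant frailties and $r=m/N$ with $m$ fixed. On the event that $\rho_{\min}(Q)$ exceeds $K^2\theta^{-4}$ by a fixed amount, the error is of order $N^{-1/2}$, even if almost all pairs have no events. The region in (b) is valid whatever the turnover, and \eqref{eq-main} shows that its diameter has the same order as the error bound.

More generally, when $\Delta$ is of order $rN$, the error is of order $N^{-1/2}+D/(rN)$. Covariates that turn over about $N^{1/2}$ times therefore give the parametric rate under every frailty process with bounded drift, including frailties that respond to past events.

Neither term of this rate can be improved, and the threshold cannot be removed.

\begin{theorem}\label{thm2}
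Let $p=1$ and $T=\infty$, and consider estimators based on the history up to $T_N$.

(a) Suppose $rN\ge6$. Let $\mathcal P$ be the class of models satisfying Condition~\ref{c1} in which $D\le\bar D$ and $Q\ge K^2rN/\{2\cosh^2(KB)\}$ almost surely. There is $c=c(K,B)>0$ such that every estimator $\tilde\beta$ has
\[
\sup_{\mathcal P}\ \pr\Bigl[|\tilde\beta-\beta^o|\ge c\min\bigl\{1,\ N^{-1/2}+\bar D/(rN)\bigr\}\Bigr]\ge1/4 .
\]

(b) For every $x<K^2$ there are $\delta\in(0,B]$ and $C_0$ with the following property. If $N$ is even, $rN\ge C_0$ and $n(n-1)\ge C_0N$, then two models satisfying Condition~\ref{c1}, with coefficients $0$ and $\delta$, give the same distribution to the data. In both, $D=0$ and $Q>x$ almost surely.
\end{theorem}

Once $rN$ exceeds a constant, Theorems~\ref{thm1}(a) and~\ref{thm2}(a) determine the minimax rate over $\mathcal P$. The term $N^{-1/2}$ is needed even if the frailties are known. Turnover above $K^2e^{8KB}$ is sufficient for identification, and turnover below $K^2$ is not. The two values meet as $B\to0$, so $K^2$ is the exact threshold for small coefficients.

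\subsection{Variance estimators}

We first explain why we have not worked with the marginal model
\begin{equation}\label{eq-marg}
E\{dN_{ij}(t)\mid Z_{ij}(t)\}=\exp\{\beta^{o\top}Z_{ij}(t)\}\lambda_0(t)\,dt .
\end{equation}
Let $\check\beta$ be the pseudo partial likelihood estimator of Sit et al.\ (2018), which solves the usual Cox score equation over all pairs.

\begin{proposition}\label{prop3}
Consider sequences of networks obeying \eqref{eq-marg}, in which each sender depends on at most one other sender and $n^{1/2}(\check\beta-\beta^o)$ has a normal limit. No function of the data is consistent for the limiting variance along all such sequences.
\end{proposition}

See Kojevnikov and Song (2023) for related impossibility results under clustering. Under \eqref{eq-model} the position is different. Let
\[
J_a(\beta)=\sum_{b>a}w_{ab}d_{ab}+\sum_{b<a}w_{ba}d_{ba}
\]
be the change in $U$ when the comparisons involving event $a$ are deleted. Define
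\[
\widehat\Sigma_1=-\frac1{rN}\frac{\partial U(\hat\beta)}{\partial\beta^\top},\qquad
\widehat\Sigma_2=\frac1{r^2N}\sum_aJ_a(\hat\beta)^{\otimes2},\qquad
\widehat\Sigma=\widehat\Sigma_1^{-1}\widehat\Sigma_2(\widehat\Sigma_1^{-1})^\top .
\]
To describe what these matrices estimate, put
\begin{equation}\label{eq-defs}
\pi_{ab}=q_a\prod_{a<k<b}(1-q_k),\qquad R_a=\prod_{k>a}(1-q_k),\qquad \bar Z_b=\sum_{a<b}\pi_{ab}Z_a .
\end{equation}
At $\beta=\beta^o$, let $G_a=(1-R_a)Z_a-\bar Z_a$ and $g_a=q_a\{G_a(e_a)-\eta_aG_a\}$. For constant frailties we shall see that $U(\beta^o)=\sum_ag_a$. Set
\[
S_1=-\frac1{rN}\frac{\partial U(\beta^o)}{\partial\beta^\top},\qquad S_2=\frac1{r^2N}\sum_ag_a^{\otimes2}.
\]
Consider a sequence of networks with $N\to\infty$ and $r\to0$. Keep $p$, $K$, $B$ and $\beta^o$ fixed, with $\|\beta^o\|<B$.

\begin{condition}\label{c2}
For some $\kappa>0$, $\pr(\Delta\ge\kappa rN)\to1$. Also $D=o_p(rN^{1/2})$.
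\end{condition}

\begin{condition}\label{c3}
There are nonrandom matrices $\Sigma_{1,n},\Sigma_{2,n}$ and nonrandom numbers $0\le\bar R_1\le\cdots\le\bar R_N\le1$ such that $S_1-\Sigma_{1,n}$, $S_2-\Sigma_{2,n}$ and $N^{-1}\sum_{a=1}^N|R_a(\beta^o)-\bar R_a|$ tend to zero in probability.
\end{condition}

Condition~\ref{c3} is a law of large numbers with no rate. It plays the part of the usual stability assumption in Cox regression, and it may be checked conditionally on $\mathcal F_0$. Nonsingularity of the limits need not be assumed.

\begin{theorem}\label{thm4}
Under Conditions~\ref{c1} and~\ref{c2}, $U(\hat\beta)=0$ with probability tending to one, $\hat\beta-\beta^o=O_p(N^{-1/2})$, and $\widehat\Sigma_k-S_k\to0$ in probability for $k=1,2$. If Condition~\ref{c3} also holds, then
\[
N^{1/2}\widehat\Sigma^{-1/2}(\hat\beta-\beta^o)\to\mathcal N(0,I_p)
\]
in distribution.
\end{theorem}

It follows that $\{\beta:N(\hat\beta-\beta)^\top\widehat\Sigma^{-1}(\hat\beta-\beta)\le\chi^2_{p,1-\alpha}\}$ has limiting coverage $1-\alpha$. Its construction needs no dependence graph, distance or clustering of the actors.

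\section{An example}\label{sec-example}

Let $Z_a(i,j)$ consist of three indicators computed from the $n$ events preceding event $a$, or from all preceding events if $a\le n$. They record whether those events include $i\to j$ (repetition), include $j\to i$ (reciprocity), and include both $i\to k$ and $k\to j$ for some $k$ (triadic closure). Thus $K=3^{1/2}$. The baseline is arbitrary, provided that $N$ events are observed. The frailties are constant in time and, for a fixed $c\in(0,1)$, satisfy:
\begin{itemize}
\item[(i)] $\sum_j(\eta_{ij}+\eta_{ji})\le1/(cn)$ for every actor $i$;
\item[(ii)] there are at least $cn$ disjoint triples $(i,j,k)$ with $\min(\eta_{ij},\eta_{ji},\eta_{ik},\eta_{kj})\ge c/n$.
\end{itemize}
No actor dominates the network, and a positive fraction of actors have regular contacts. Otherwise the frailties are unrestricted.

\begin{theorem}\label{thm5}
There is $m_0=m_0(c,B)$ such that, for every integer $m\ge m_0$, Conditions~\ref{c1}--\ref{c3} hold with $N=mn$ and $r=1/n$. This is so for every $\|\beta^o\|<B$ and every nonrandom sequence of frailties satisfying (i) and (ii).
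\end{theorem}

The three effects are thus estimated at rate $n^{-1/2}$, with valid Wald intervals, from $O(n)$ events in the presence of $n(n-1)$ unknown frailties. Since $B$ is arbitrary, the feedback need not be weak. If all frailties are positive and reciprocity is present, every sender reacts to every other. By conditioning, the conclusions of Theorem~\ref{thm4} extend to random frailties with any joint distribution supported on (i) and (ii).

\section{Discussion}\label{sec-disc}

Endogenous effects in a network can be separated from arbitrary pair heterogeneity when the covariates turn over often enough, and the dependence between actors then need not be known. Models \eqref{eq-model} and \eqref{eq-marg} answer different questions, and neither contains the other in the cases of interest. Our coefficient is conditional on the frailty. Effects of static covariates are absorbed into $\eta$, and omitted history effects contribute to the drift.

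Static features of the realized network remain estimable. Suppose that $D=0$ and Conditions~\ref{c1} and~\ref{c2} hold, and let $X$ be a bounded function on $\cE$, such as the indicator of a shared department. At $\beta^o$, the sum $\sum_aq_a\{X(e_a)-\eta X\}$ is a martingale with increments $O(r)$. Condition~\ref{c2} ensures that $\sum_aq_a$ is of order $rN$. The ratio $\sum_aq_aX(e_a)/\sum_aq_a$ is Lipschitz in $\beta$, so at $\hat\beta$ it estimates $\eta X$ with error $O_p(N^{-1/2})$.

Some questions remain. We have proved optimality of the rate but not of the asymptotic variance, and the threshold is exact only as $B\to0$. Theorem~\ref{thm1}(a) says nothing about covariates with low turnover, such as some cumulative counts, although particular models of that kind may be identified. The region in Theorem~\ref{thm1}(b) is conservative. We have not studied numerical performance or a data-driven choice of $r$.

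\section*{Appendix}

We prove two lemmas and then the results in the order stated. Unless noted otherwise, $C$ depends only on $p$, $K$ and $B$. Write $\delta=\beta^o-\beta$ and $L_b=\prod_{k<b}(1-q_k)$.

Given the data, keep each event $a$ independently with probability $q_a$. Then $\pi_{ab}$ is the probability that $a$ is the last kept event before $b$, and $q_aR_a$ is the probability that $a$ is the last kept event of all. At most one pair of consecutive kept events straddles a given index. Since $w_{ab}=\pi_{ab}q_b$, we obtain
\begin{equation}\label{eq-w}
\sum_{b:b>a}w_{ab}=q_a(1-R_a),\quad \sum_{a:a<b}w_{ab}=q_b(1-L_b),\quad\sum_aq_aR_a\le1,\quad\sum_{a\le k<b}w_{ab}\le1,
\end{equation}
the last for every $k$. Hence, for any numbers $h_a\in[0,h]$,
\begin{equation}\label{eq-tel}
\sum_{a<b}w_{ab}(h_a-h_b)=\sum_aq_a(L_a-R_a)h_a\ge-h,\qquad\sum_{a<b}w_{ab}\|\eta_a-\eta_b\|_1\le D .
\end{equation}
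For observed events $a<b$ we also have
\begin{equation}\label{eq-wlow}
w_{ab}\ge\theta^2r^2(1-r)^{b-a-1}.
\end{equation}
We use the following inequality of Pinelis (1994, Theorem 3.5). If $X_1,\ldots,X_N$ are martingale differences in a Euclidean space with $\|X_a\|\le x$, then
\begin{equation}\label{eq-pin}
\pr\Bigl[\max_k\Bigl\|\sum_{a\le k}X_a\Bigr\|>x\{2N\log(2/\epsilon)\}^{1/2}\Bigr]\le\epsilon .
\end{equation}

Let $P_a$ be the probability vector proportional to $\eta_a(e)\exp\{\delta^\top Z_a(e)\}$, so that $P_a=\eta_a$ at $\beta^o$. Define
\[
\xi_a=q_a\{Z_a(e_a)-P_aZ_a\},\qquad\zeta_a=q_a\{\bar Z_a(e_a)-P_a\bar Z_a\},\qquad A(\beta)=\sum_{a<b}w_{ab}(P_a-P_b)Z_a .
\]

\begin{lemma}[Fluctuations]\label{lem6}
For each $\beta\in\cB$, the sequences $\xi_a$ and $\zeta_a$ are martingale differences bounded in norm by $2Kr$, and
\begin{equation}\label{eq-dec}
U(\beta)=\sum_a(1-R_a)\xi_a-\sum_a\zeta_a+A(\beta).
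\end{equation}
With probability at least $1-\epsilon$,
\[
W:=\sup_{\beta\in\cB}\|U(\beta)-A(\beta)\|\le Cr\{N\log(2/\epsilon)\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Whether event $a$ is observed is determined by $\cG_{a-1}$. By \eqref{eq-label}, for every bounded $\cG_{a-1}$-measurable function $f$ on $\cE$,
\begin{equation}\label{eq-mart}
E[q_a\{f(e_a)-P_af\}\mid\cG_{a-1}]\ \propto\ \sum_e\eta_a(e)e^{\delta^\top Z_a(e)}\{f(e)-P_af\}=0 .
\end{equation}
Both $Z_a$ and $\bar Z_a$ are $\cG_{a-1}$-measurable and bounded by $K$, which proves the first claim. To obtain \eqref{eq-dec}, write
\[
d_{ab}=\{Z_a(e_a)-P_aZ_a\}-\{Z_a(e_b)-P_bZ_a\}+(P_a-P_b)Z_a,
\]
multiply by $w_{ab}$, and sum using \eqref{eq-w}.

The factor $1-R_a$ is not predictable, but it is nonincreasing in $a$ and lies in $[0,1]$. Summation by parts therefore gives
\begin{equation}\label{eq-abel}
\|U(\beta)-A(\beta)\|\le\max_k\Bigl\|\sum_{a\le k}\xi_a\Bigr\|+\Bigl\|\sum_a\zeta_a\Bigr\| .
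\end{equation}

Let $\partial^\gamma$ be a derivative in $\beta$ of order $|\gamma|\le p+1$. The function $\log q_a$ is linear in $\beta$. The derivatives of $\log(1-q_k)$ are bounded by $Cr$, because $q_k\le r\le1/2$. So, for observed $b$,
\begin{equation}\label{eq-der}
|\partial^\gamma\pi_{ab}|\le Cr(1-\theta r)^{b-a-1}\{1+r(b-a)\}^{|\gamma|}.
\end{equation}
The sum of the right side over $a$, or over $b$, is at most $C$. The derivatives of $P_a$ have $\ell_1$ norm at most $C$. It follows that $\partial^\gamma\xi_a$ and $\partial^\gamma\zeta_a$ are bounded by $Cr$. They are martingale differences, since the conditional expectations are finite sums and can be differentiated term by term.

Sobolev's inequality on the ball states that $\sup_{\cB}\|f\|\le C\sum_{|\gamma|\le p+1}\int_{\cB}\|\partial^\gamma f\|\,d\beta$ for smooth $f$. Applying it to each partial sum in \eqref{eq-abel} yields
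\[
W\le C\sum_{|\gamma|\le p+1}\int_{\cB}\Bigl(\max_k\Bigl\|\sum_{a\le k}\partial^\gamma\xi_a\Bigr\|+\Bigl\|\sum_a\partial^\gamma\zeta_a\Bigr\|\Bigr)d\beta .
\]
By \eqref{eq-pin}, the integrand has sub-Gaussian Orlicz norm at most $CrN^{1/2}$ for every $\beta$. The triangle inequality for this norm gives the same bound for $W$, and the tail bound follows.
\end{proof}

\begin{lemma}[Identification]\label{lem7}
On every sample path and for every $\beta\in\cB$,
\[
\delta^\top A(\beta)\ge\tfrac12\Delta\|\delta\|^2-CD\|\delta\| .
\]
\end{lemma}

\begin{proof}
For a probability vector $\eta$ and a real function $u$, let $\eta^u$ be proportional to $\eta(e)e^{u(e)}$. Write $\mathrm{KL}$ for the Kullback--Leibler divergence, and let
\[
H_\eta(u)=\mathrm{KL}(\eta^u\,\|\,\eta)=\eta^uu-\log(\eta e^u).
\]
Since $\mathrm{KL}(\eta^v\,\|\,\eta^u)=H_\eta(v)-\eta^vu+\log(\eta e^u)$, we have the identity
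\begin{equation}\label{eq-ent}
\eta^uu-\eta^vu=\mathrm{KL}(\eta^v\,\|\,\eta^u)+H_\eta(u)-H_\eta(v).
\end{equation}
Taylor's formula for $s\mapsto\log\{\eta e^{u+s(v-u)}\}$ gives
\[
\mathrm{KL}(\eta^v\,\|\,\eta^u)=\int_0^1s\,\var_{\eta^{u+s(v-u)}}(v-u)\,ds .
\]
Suppose that $|u|,|v|\le K\|\delta\|\le2KB$. Each measure in the integral then has density at least $\theta^2$ with respect to $\eta$. Therefore
\begin{equation}\label{eq-kl}
\mathrm{KL}(\eta^v\,\|\,\eta^u)\ge\tfrac12\theta^2\var_\eta(v-u),\qquad0\le H_\eta(u)\le\tfrac12K^2\|\delta\|^2 .
\end{equation}
For two probability vectors $\eta$ and $\nu$ we have $\|\eta^u-\nu^u\|_1\le2\theta^{-2}\|\eta-\nu\|_1$. As $H_\eta(u)=\eta^uu-\int_0^1\eta^{su}u\,ds$, this also gives $|H_\eta(u)-H_\nu(u)|\le C\|\delta\|\,\|\eta-\nu\|_1$.

Now put $u_a=\delta^\top Z_a$ and $h_a=H_{\eta_a}(u_a)$, so that $P_a=\eta_a^{u_a}$. Apply \eqref{eq-ent} and \eqref{eq-kl} with $\eta=\eta_a$, $u=u_a$ and $v=u_b$. Then replace $\eta_a^{u_b}$ by $P_b$, and $H_{\eta_a}(u_b)$ by $h_b$. The result is
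\[
\delta^\top(P_a-P_b)Z_a\ge\tfrac12\theta^2\,\delta^\top\var_{\eta_a}(Z_b-Z_a)\,\delta+h_a-h_b-C\|\delta\|\,\|\eta_a-\eta_b\|_1 .
\]
Multiply by $w_{ab}$ and sum. By \eqref{eq-wlow}, the first terms contribute at least $\frac12\theta^4\delta^\top Q\delta$. By \eqref{eq-tel}, the others contribute at least $-\frac12K^2\|\delta\|^2-CD\|\delta\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The two lemmas give, for all $\beta\in\cB$,
\begin{equation}\label{eq-coer}
\delta^\top U(\beta)\ge\tfrac12\Delta\|\delta\|^2-(W+CD)\|\delta\| .
\end{equation}
The Cauchy--Schwarz inequality and the bound on $W$ yield \eqref{eq-main}. By \eqref{eq-tel}, $\|A(\beta^o)\|\le KD$. Hence $\|U(\hat\beta)\|\le\|U(\beta^o)\|\le W+KD$, which completes (a). For (b), apply \eqref{eq-pin} with $x=2Kr$ and $\epsilon=\alpha/2$ to each term of \eqref{eq-abel} at $\beta^o$, and add the bound on $A(\beta^o)$.
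\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In all models below, the pooled events form a unit Poisson process independent of the sequence of pairs, and processes are constant on each $(T_{a-1},T_a]$.

(a) Let $s_{ij}=\mathrm{sign}(j-i)$ and $Z_a(e)=K\sigma_as_e$. Here $\sigma_a=\pm1$ changes sign after every block of $\ell=\lceil1/r\rceil$ events. Take $\eta_a$ to be uniform, or proportional to $e^{\delta Z_a}$ with $0\le\delta\le B$. For $a$ and $b$ in adjacent blocks, $\var_{\eta_a}(Z_b-Z_a)\ge4K^2/\cosh^2(KB)$. Two adjacent full blocks have total weight $\{1-(1-r)^\ell\}^2\ge(1-e^{-1})^2$ in $Q$. There are at least $N/\ell-2\ge rN/3$ such pairs of blocks. Thus $Q$ satisfies the lower bound that defines $\mathcal P$.

First take uniform frailties and the coefficients $0$ and $\delta_1=\min\{B,K^{-1}N^{-1/2}\}$. The divergence between the two laws is at most $NK^2\delta_1^2/2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Under one of them, $\tilde\beta$ errs by at least $\delta_1/2$ with probability at least $1/4$.

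Next let $\delta_2=\min\{B,\bar D/(2KrN)\}$. Uniform frailties with coefficient $\delta_2$ give the same law as $\eta_a\propto e^{\delta_2Z_a}$ with coefficient $0$. In the latter model there are at most $rN$ sign changes, so $D\le2rN\tanh(K\delta_2)\le\bar D$. Under one of these two models, $\tilde\beta$ errs by at least $\delta_2/2$ with probability at least $1/2$. Taking the larger of $\delta_1$ and $\delta_2$ proves (a).

(b) Let $s_{ij}$, $i<j$, be independent fair signs, with $s_{ji}=-s_{ij}$. In the first model the signs belong to $\mathcal F_0$, the coefficient is $0$, and
\[
\eta_e=\frac{e^{\delta Ks_e}}{|\cE|\cosh(\delta K)} .
\]
Define covariates, bounded by $K$, through
\[
Z_a(e)=\begin{cases}\delta^{-1}\log E(e^{\delta Ks_e}\mid e_1,\ldots,e_{a-1}),&a\le N/2,\\ Ks_e,&a>N/2.\end{cases}
\]
Given only the observed history, the probability that $e_a=e$ is proportional to $e^{\delta Z_a(e)}$. Relative to the observed filtration, the same process therefore obeys \eqref{eq-model} with uniform frailties and coefficient $\delta$. This is the second model.

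In both models, each unordered pair $\{i,j\}$ has frailty mass $2/|\cE|$. The unordered pairs with no event among the first $N/2$ thus have total mass at least $1-N/|\cE|$. For $a\le N/2$, their signs keep the prior distribution, so $Z_a$ takes a common value on them. Hence, for $a\le N/2<b$,
\[
\var_{\eta_a}(Z_b-Z_a)\ge(1-N/|\cE|)K^2/\cosh^2(\delta K).
\]
These indices have total weight $\{1-(1-r)^{N/2}\}^2$ in $Q$. Choosing $\delta$ small and $C_0$ large gives $Q>x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Let $n=8k$, $T=1$, and let $Z_{ij}$ be the indicator of $i\le4k$. Given fair signs $s_1,\ldots,s_{4k}$, let the $N_{ij}$ be independent Poisson processes, with rate $1+s_i/2$ if $i\le4k$ and rate $1$ otherwise. Then \eqref{eq-marg} holds with $\beta^o=0$. The estimator $\check\beta$ is the log ratio of the event totals in the two groups of senders. So $\check\beta=S/n+O_p(1/n)$, where $S=\sum_is_i$, under each law considered below.

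Under $P$, let the signs be independent. Under $P_{\mathcal M}$, let the signs be opposite within each of $k$ disjoint pairs of senders, listed in $\mathcal M$, and otherwise independent. Then $S$ is a sum of $4k$ or $2k$ independent signs, and the limiting variance is $1/2$ or $1/4$, respectively.

Let $\bar P$ be the average of $P_{\mathcal M}$ over all $\mathcal M$. The signs are exchangeable under both $P$ and $\bar P$, so the likelihood ratio is the ratio of the two probability functions of $S$. By the de Moivre--Laplace theorem, this ratio is bounded on $|S|\le xk^{1/2}$ for each fixed $x$. Events whose $P$-probability tends to zero therefore have $\bar P$-probability tending to zero. A statistic that tends to $1/2$ under $P$ also does so under $\bar P$, and hence under $P_{\mathcal M_n}$ for some sequence $\mathcal M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The proof has four steps. Quantities with no argument are evaluated at $\beta^o$, where $g_a=(1-R_a)\xi_a-\zeta_a$.

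\medskip
\noindent\textbf{Step 1: Linearization.} Let $\tilde U=U/(rN)$. By \eqref{eq-coer} and Condition~\ref{c2}, with probability tending to one and uniformly in $\beta\in\cB$,
\begin{equation}\label{eq-coer2}
\delta^\top\tilde U(\beta^o-\delta)\ge\tfrac12\kappa\|\delta\|^2-O_p(N^{-1/2})\|\delta\| .
\end{equation}
On a small fixed sphere about $\beta^o$, the left side is positive with probability tending to one. Brouwer's theorem then gives a zero of $U$ inside the sphere, so $U(\hat\beta)=0$. By \eqref{eq-coer2}, $\hat\beta-\beta^o=O_p(N^{-1/2})$.

By \eqref{eq-der}, the first two derivatives of $\tilde U$ are bounded by $C$. Hence $\widehat\Sigma_1-S_1=O_p(N^{-1/2})$, and
\begin{equation}\label{eq-lin}
S_1(\hat\beta-\beta^o)=\tilde U(\beta^o)+O_p(N^{-1}).
\end{equation}
For a unit vector $v$, we have $\tilde U(\beta^o-tv)=\tilde U(\beta^o)+tS_1v+O(t^2)$, and $\tilde U(\beta^o)=O_p(N^{-1/2})$. Taking $t$ small and fixed in \eqref{eq-coer2} shows that $\min_{\|v\|=1}v^\top S_1v\ge\kappa/4$ with probability tending to one.

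\medskip
\noindent\textbf{Step 2: The jackknife.} Splitting $d_{ab}$ as in Lemma~\ref{lem6} gives $J_a-g_a=q_a(F_a^--F_a^+)+I_a$, where
\begin{align*}
F_a^+&=\sum_{b>a}\Bigl\{\prod_{a<k<b}(1-q_k)\Bigr\}q_b\{Z_a(e_b)-\eta_bZ_a\},\qquad
F_a^-=\sum_{b<a}\Bigl\{\prod_{b<k<a}(1-q_k)\Bigr\}\xi_b,\\
I_a&=\sum_{b>a}w_{ab}(\eta_a-\eta_b)Z_a+\sum_{b<a}w_{ba}(\eta_b-\eta_a)Z_b .
\end{align*}
By \eqref{eq-tel}, $\sum_a\|I_a\|\le2KD$. By \eqref{eq-mart}, the terms of $F_a^+$ are martingale differences in $b$. They are bounded by $2Kr(1-\theta r)^{b-a-1}$, so $E\|F_a^+\|\le Cr^{1/2}$.

For $F_a^-$, the identity $\prod_{b<k<a}(1-q_k)=L_a+\sum_{k\le b}\pi_{ka}$ gives
\[
F_a^-=L_a\sum_{b<a}\xi_b+\sum_{k<a}\pi_{ka}\sum_{k\le b<a}\xi_b .
\]
If event $a$ is observed, then $L_a\le(1-\theta r)^{a-1}$ and $\pi_{ka}\le r(1-\theta r)^{a-k-1}$. Also $E\|\sum_{k\le b<a}\xi_b\|\le2Kr(a-k)^{1/2}$. Summing these bounds yields $E(q_a\|F_a^-\|)\le Cr^{3/2}$.

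By \eqref{eq-der}, $\|J_a(\hat\beta)-J_a\|\le Cr\|\hat\beta-\beta^o\|$. Since $J_a(\hat\beta)$ and $g_a$ are bounded by $4Kr$,
\[
\|\widehat\Sigma_2-S_2\|\le\frac C{rN}\sum_a\|J_a(\hat\beta)-g_a\|=O_p\Bigl(r^{1/2}+\frac D{rN}+N^{-1/2}\Bigr)=o_p(1).
\]

\medskip
\noindent\textbf{Step 3: Asymptotic normality.} Now assume Condition~\ref{c3}. Define $\bar G_a$ and $\bar g_a$ as $G_a$ and $g_a$, with $\bar R_a$ in place of $R_a$. The $\bar g_a$ are martingale differences bounded by $4Kr$. Moreover $g_a-\bar g_a=c_a\xi_a$, where $c_a=\bar R_a-R_a$. The sequence $c_a$ has total variation at most $2$.

Divide $\{1,\ldots,N\}$ into $\ell$ blocks with lengths between $N/(2\ell)$ and $2N/\ell$. Let $X_j$ be the largest norm of a partial sum of $\xi_a$ from the start of block $j$ to a point within it. On each block, $|c_a|$ is at most its block average plus the variation of $c_a$ over the block. Summation by parts on each block thus gives
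\[
\Bigl\|\sum_ac_a\xi_a\Bigr\|\le\Bigl(4+\frac{2\ell}N\sum_a|c_a|\Bigr)\max_jX_j .
\]
By \eqref{eq-pin}, $\max_jX_j\le Cr\{(N/\ell)\log(2\ell/\epsilon)\}^{1/2}$ with probability at least $1-\epsilon$. Letting $N\to\infty$ and then $\ell\to\infty$ shows that $\sum_ac_a\xi_a=o_p(rN^{1/2})$. As $\|A(\beta^o)\|\le KD$, we obtain
\[
N^{1/2}\tilde U(\beta^o)=\frac1{rN^{1/2}}\sum_a\bar g_a+o_p(1),\qquad\frac1{r^2N}\sum_a\bar g_a^{\otimes2}-\Sigma_{2,n}=o_p(1).
\]
The matrices $\Sigma_{k,n}$ are bounded, so we may pass to a subsequence on which they converge to limits $\Sigma_k$. The martingale central limit theorem (Hall and Heyde, 1980, Theorem 3.2) gives $N^{1/2}\tilde U(\beta^o)\to\mathcal N(0,\Sigma_2)$. By Step 1, $\Sigma_1$ is invertible. The theorem follows from \eqref{eq-lin} and Step 2, provided that $\Sigma_2$ is nonsingular.

\medskip
\noindent\textbf{Step 4: Nonsingularity.} Fix a unit vector $v$ and let $z_a=v^\top Z_a$. By \eqref{eq-w}, \eqref{eq-tel} and \eqref{eq-wlow},
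\begin{align*}
\sum_aq_a\cov_{\eta_a}(v^\top G_a,z_a)&=\sum_{a<b}w_{ab}\{\var_{\eta_a}(z_a)-\cov_{\eta_b}(z_a,z_b)\}\\
&\ge\tfrac12\sum_{a<b}w_{ab}\{\var_{\eta_a}(z_b-z_a)+\var_{\eta_a}(z_a)-\var_{\eta_b}(z_b)\}-CD\\
&\ge\tfrac12\Delta-CD .
\end{align*}
The left side is at most $rK\sum_a\{\var_{\eta_a}(v^\top\bar G_a)^{1/2}+K|c_a|\}$. By the Cauchy--Schwarz inequality,
\[
N^{-1}\sum_a\var_{\eta_a}(v^\top\bar G_a)\ge\kappa^2/(4K^2)-o_p(1).
\]
For observed $a$, we have $q_a\ge\theta r$ and $\pr(e_a=e\mid\cG_{a-1})\ge\theta\eta_a(e)$. Hence
\[
E\{(v^\top\bar g_a)^2\mid\cG_{a-1}\}\ge\theta^3r^2\var_{\eta_a}(v^\top\bar G_a).
\]
The averages of the bounded variables $(v^\top\bar g_a/r)^2$ and of their conditional expectations differ by $O_p(N^{-1/2})$. Therefore $v^\top\Sigma_2v\ge\theta^3\kappa^2/(4K^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Condition~\ref{c1} is immediate, and $D=0$. The positive constants $c_1,c_2$ below depend only on $c$ and $B$.

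\medskip
\noindent\textbf{Step 1: Turnover.} Fix $a$ and $b$ with $b-a\ge n$, and condition on $e_1,\ldots,e_{b-n-1}$. This determines $Z_a$. Among the triples in (ii), select at least $cn/8$ that share a common value $z$ of $Z_a(i,j)$.

Generate $e_{b-n},\ldots,e_{b-1}$ by rejection sampling. Draw independent proposals $e$ from $\eta$, each with an independent uniform mark on $[0,1]$. Accept a proposal if its mark is at most $\exp\{\beta^{o\top}Z(e)-KB\}\in[\theta,1]$, where $Z$ is the current covariate function. With probability $1-O(e^{-c_1n})$, the first $n'=\lceil2n/\theta\rceil$ proposals contain the $n$ acceptances needed. Any of the first $n$ proposals with mark at most $\theta$ is among these acceptances.

For a selected triple $(i,j,k)$, let $F$ be one of the four sets
\[
\emptyset,\qquad\{(i,j)\},\qquad\{(j,i)\},\qquad\{(i,k),(k,j)\}.
\]
Call the triple $F$-good if two things happen. First, the proposals among the first $n'$ that involve $i$, $j$ or $k$ are exactly the elements of $F$, once each. Second, these occur among the first $n$ proposals and have marks at most $\theta$. By (i) and (ii), this has probability at least
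\[
(\theta c/2)^{|F|}\{1-3/(cn)\}^{n'},
\]
which is bounded away from zero for large $n$. When $n'$ proposals suffice, an $F$-good triple has $Z_b(i,j)$ equal to $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$, respectively.

Changing one proposal alters the number of $F$-good triples by at most $4$. By the bounded differences inequality, all four numbers are at least a constant times $n$, except with exponentially small probability. In that case $Z_b-Z_a$ takes each of four affinely independent values with $\eta$-probability bounded below. Hence $\rho_{\min}\{\var_\eta(Z_b-Z_a)\}\ge c_2$.

By a union bound, this holds simultaneously for all $b-a\ge n$, with probability tending to one. For large $n$ we have $\sum_{j=n}^{2n}r(1-r)^{j-1}\ge1/5$. Summing over $a\le N-2n$ gives $\rho_{\min}(Q)\ge c_2(m-2)/5$. Since $rN=m$, Condition~\ref{c2} holds once $m$ exceeds some $m_0(c,B)$.

\medskip
\noindent\textbf{Step 2: The law of large numbers.} In this step, $C$ may also depend on $c$ and $m$. Let $x_a=(e_a,Z_a(e_a))$, and consider two possible histories whose sequences $(x_a)$ differ at $d$ positions. The value $Z_a(i,j)$ depends only on events involving $i$ or $j$. So, by (i), the covariates of the two histories agree at all times outside a set of pairs with $\eta$-mass at most $4d/(cn)$.

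The numbers $q_a(\beta)$ differ at no more than $d$ positions. Couple the two thinnings maximally, and use primes for the second history. This gives
\[
|R_a-R_a'|\le rd,\qquad\sum_{a:a<b}|\pi_{ab}-\pi_{ab}'|\le2rd,\qquad\sum_{a<b}|w_{ab}-w_{ab}'|\le(1+2m)rd .
\]
Put $\bar R_a=E\{R_a(\beta^o)\}$, which is nondecreasing in $a$. It follows that each of
\begin{equation}\label{eq-three}
R_a(\beta^o),\qquad\frac{A(\beta)}{rN},\qquad\frac1{r^2N}\sum_aE(\bar g_a^{\otimes2}\mid\cG_{a-1})
\end{equation}
is a function of $(x_a)$ that changes by at most $Cd/n$.

Start two histories that agree before position $k$ and differ at $k$, and couple each later event maximally. If there have been $d$ discrepancies so far, then by \eqref{eq-label} the next position is a discrepancy with probability at most $Cd/n$. The expected total number of discrepancies is therefore at most $(1+C/n)^N\le e^{Cm}$. The Doob martingale of each quantity in \eqref{eq-three} thus has increments $O(1/n)$, and each quantity has variance $O(1/n)$.

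This proves the requirement on $R_a$ in Condition~\ref{c3}. The matrix $S_2$ then differs by $o_p(1)$ from the third quantity in \eqref{eq-three}, which proves the requirement on $S_2$. Finally, Lemma~\ref{lem6} shows that $\tilde U(\beta)$ is within $o_p(1)$ of a nonrandom vector, for each fixed $\beta$. For every unit vector $v$ and small fixed $t$,
\[
S_1v=\{\tilde U(\beta^o-tv)-\tilde U(\beta^o)\}/t+O(t).
\]
Since $S_1$ is bounded and $t$ is arbitrary, $S_1-E(S_1)\to0$ in probability.
\end{proof}

\end{document}
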